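\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\begin{document}

\title[Images of stably free modules]{Set theoretic complete intersection for images of stably free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative Noetherian ring of dimension $d$, and let $P$ be an $A$-module with $P\oplus A\approx A^{n+1}$, where $2n\ge d+2$. We show that every ideal of height $n$ onto which $P$ maps is a set theoretic complete intersection. For regular rings containing an infinite field and $2n\ge d+3$, this is a theorem of Zeng, whose proof uses Euler class groups. The proof given here consists of elementary transformations, one congruence, and Suslin's theorem on the completion of unimodular rows.
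\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative Noetherian ring. An ideal of height $n$ in $A$ is a set theoretic complete intersection if it has the same radical as an ideal generated by $n$ elements. Suppose that $I$ is a local complete intersection of height $n$, that $I/I^2$ is free over $A/I$, and that the class of $A/I$ in $K_0(A)$ is torsion. The work of Boraty\'nski \cite{Bo} and Murthy \cite{Mu} then provides an ideal with the same radical as $I$ which is the image of a stably free module of rank $n$. This led Zeng \cite{Z} to a question of the following kind.

\begin{question}\label{qu}
Suppose that $P\oplus A\approx A^{n+1}$ and that $P$ maps onto an ideal $I$ of height $n$. Must $I$ be a set theoretic complete intersection?
\end{question}

Zeng answered this affirmatively when $A$ is regular of dimension $d\ge3$, contains an infinite field, and $2n\ge d+3$ \cite[Proposition 2.3 and Theorem 2.12]{Z}. For odd $n$ the module $P$ has a free summand of rank one, and his argument is short. For even $n$ he shows that a double structure on $I$ has class zero in the Euler class group $E^n(A)$. This depends on the theorem of Bhatwadekar and Sridharan \cite{BS} that an ideal with class zero is a complete intersection, on van der Kallen's group law on orbits of unimodular rows \cite{vdK1}, and on the homomorphism from that group to $E^n(A)$ constructed in \cite{BS}. We know of no other proof in this generality. For normal affine $\mathbb C$-algebras of dimension $n+1$, a later theorem of Fasel, Rao and Swan \cite{FRS} shows that $P$ is free, but over a general regular ring $P$ need not be free.

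In this note we give a direct proof which treats both parities at once. It needs neither regularity nor a base field, and it improves the bound on $d$ by one (see Theorem \ref{main}).

\begin{theorem}\label{intro}
Question \ref{qu} has an affirmative answer whenever $A$ is a commutative Noetherian ring with $2n\ge\dim A+2$.
\end{theorem}

The surjection $P\to I$ gives $n+1$ generators of $I$ and a linear relation among them whose coefficients form a unimodular row. If this row could be completed to an invertible matrix, then $n$ generators would suffice. We change the generators, without changing the radical, so that the first coefficient becomes an $n!$-th power. The new row is completable by a theorem of Suslin.

Two ideas are borrowed. Raising one generator to a factorial power in order to apply Suslin's theorem goes back to Boraty\'nski \cite{Bo}. The normalization in Lemma \ref{normal} adapts the proof of the Mennicke--Newman lemma, in the form given by van der Kallen \cite[Lemma 3.2]{vdK2}, to a pair of orthogonal rows of which only one is unimodular.

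Throughout, rings are commutative and Noetherian, and modules are finitely generated. We write $(M)$ for the class in $K_0(A)$ of a module $M$ of finite projective dimension.

\section{Main theorem}

Besides Krull's height theorem, the proof uses three classical facts, valid for any ring $B$.

\begin{enumerate}
\item[(A)] \emph{Prime avoidance} \cite[Theorem 124]{Ka}. Let $x\in B$, let $L$ be an ideal, and let $\mathfrak p_1,\dots,\mathfrak p_r$ be primes none of which contains $Bx+L$. Then some element of $x+L$ lies in none of them.
\item[(B)] \emph{Bass's stable range theorem} \cite[Theorem 11.1]{Ba}. If $\dim B\le n-1$ and $(x_0,\dots,x_n)$ is unimodular, then there are $\kappa_i\in B$ such that $(x_1+\kappa_1x_0,\dots,x_n+\kappa_nx_0)$ is unimodular.
\item[(C)] \emph{Suslin's $n!$ theorem} (\cite{Su1}; see also \cite[III.4.1]{La}). If $(x_0,\dots,x_n)$ is unimodular, then $(x_0^{n!},x_1,\dots,x_n)$ is the first row of a matrix in $GL_{n+1}(B)$.
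\end{enumerate}

\begin{convention}
Two rows $a=(a_0,\dots,a_n)$ and $f=(f_0,\dots,f_n)$ over $A$ form an \emph{admissible pair} for an ideal $I$ if $a$ is unimodular, the $f_i$ generate $I$, and
\begin{equation}\label{rel}
a_0f_0+a_1f_1+\dots+a_nf_n=0.
\end{equation}
A \emph{move} is a simultaneous replacement
\[
f_i\mapsto f_i+\lambda f_j,\qquad a_j\mapsto a_j-\lambda a_i\qquad(i\ne j,\ \lambda\in A).
\]
A move takes an admissible pair for $I$ to an admissible pair for $I$.
\end{convention}

The hypotheses on dimension and height enter only through the first lemma.

\begin{lemma}\label{normal}
Let $\dim A=d$, let $n\ge2$ satisfy $2n\ge d+2$, and let $I$ be an ideal of height $n$. Any admissible pair for $I$ can be transformed by moves into one for which
\begin{equation}\label{one}
a_0+f_1+ta_1=1\qquad\text{for some }t\in A.
\end{equation}
\end{lemma}

\begin{proof}
We first arrange that $\operatorname{ht}(f_i,\dots,f_n)\ge n-i+1$, successively for $i=n,n-1,\dots,2$. At stage $i$, the minimal primes over $(f_{i+1},\dots,f_n)$ have height exactly $n-i$, by the previous stage and Krull's theorem. (For $i=n$ this ideal is zero.) None of them contains $I$, so none contains $(f_0,\dots,f_i)$. By (A), moves adding multiples of $f_0,\dots,f_{i-1}$ to $f_i$ take $f_i$ outside all of these primes, which gives the required height. At the end,
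\[
\dim A/(f_2,\dots,f_n)\le d-(n-1)\le n-1 .
\]

Next apply (B) to the row $a$ over $A/(f_2,\dots,f_n)$, and lift the resulting $\kappa_i$ to $A$. The moves $a_i\mapsto a_i+\kappa_ia_0$, $f_0\mapsto f_0-\kappa_if_i$, for $1\le i\le n$, do not affect $f_2,\dots,f_n$. After them, $a_1,\dots,a_n,f_2,\dots,f_n$ generate the unit ideal, so we can write
\[
1-a_0-f_1=\nu a_1+\sum_{i=2}^n(\lambda_ia_i+\mu_if_i).
\]
Now make the following two groups of moves, in this order:
\begin{align*}
f_1'&=f_1+\sum_{i=2}^n\mu_if_i, & a_i'&=a_i-\mu_ia_1\quad(2\le i\le n);\\
a_0'&=a_0+\sum_{i=2}^n\lambda_ia_i', & f_i'&=f_i-\lambda_if_0\quad(2\le i\le n).
\end{align*}
The entry $a_1$ is unchanged, and $a_0'+f_1'=1-\bigl(\nu+\sum_{i=2}^n\lambda_i\mu_i\bigr)a_1$.
\end{proof}

The second lemma trades a power of the generator $f_1$ for the same power of the coefficient $a_0$.

\begin{lemma}\label{power}
Let $(a,f)$ be an admissible pair for $I$ satisfying \eqref{one}, and let $m\ge2$. Put $u=f_1-tf_0$ and
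\[
g=(g_0,\dots,g_n)=(f_0u^{m-1},\ f_1^m,\ f_2,\dots,f_n).
\]
Then:
\begin{enumerate}
\item[(i)] the ideal $J$ generated by $g_0,\dots,g_n$ has the same radical as $I$;
\item[(ii)] there is a unimodular row $(a_0,b_1,\dots,b_n)$ such that
\[
a_0^mg_0+b_1g_1+\dots+b_ng_n=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $J\subseteq I$. A prime $\mathfrak p\supseteq J$ contains $f_1,\dots,f_n$, so by \eqref{rel} it contains $a_0f_0$. It also contains $f_0u^{m-1}$. If $f_0\notin\mathfrak p$, then $a_0$ and $u$ lie in $\mathfrak p$, and so does $t$, because $tf_0=f_1-u$. This contradicts \eqref{one}. Hence $\mathfrak p\supseteq I$.

(ii) Modulo $(f_2,\dots,f_n)$ we have $a_1f_1\equiv-a_0f_0$, and therefore \eqref{one} gives
\[
f_1(1-f_1)=a_0f_1+ta_1f_1\equiv a_0u .
\]
Raising this to the power $m-1$ and reducing modulo $f_1^m$ as well, we get
\[
f_1^{m-1}\equiv a_0^{m-1}u^{m-1}\pmod{(g_1,\dots,g_n)}.
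\]
Thus $f_0f_1^{m-1}=a_0^{m-1}g_0+c_1g_1+\dots+c_ng_n$ for some $c_i\in A$. Multiply \eqref{rel} by $f_1^{m-1}$ and substitute this expression in the first term. The result is the relation in (ii), with
\[
b_1=a_1+a_0c_1,\qquad b_i=f_1^{m-1}a_i+a_0c_i\quad(2\le i\le n).
\]
Suppose a maximal ideal contains $a_0,b_1,\dots,b_n$. Then it contains $a_1$, so by \eqref{one} it does not contain $f_1$. Hence it contains $a_2,\dots,a_n$, which is impossible since $a$ is unimodular.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be a commutative Noetherian ring of dimension $d$, and let $2n\ge d+2$. Let $P$ be an $A$-module with $P\oplus A\approx A^{n+1}$, and let $\alpha:P\to I$ be a surjection onto an ideal of height $n$. Then $\sqrt I=\sqrt{(h_1,\dots,h_n)}$ for some $h_1,\dots,h_n\in I$.
\end{theorem}

\begin{proof}
Since $n\le d\le2n-2$, we have $n\ge2$. Write $P=A^{n+1}/Aa$ with $a$ a unimodular row, and let $f_0,\dots,f_n$ be the images in $I$ of the standard basis vectors. Then $(a,f)$ is an admissible pair for $I$, and by Lemma \ref{normal} we may assume that \eqref{one} holds. Apply Lemma \ref{power} with $m=n!$. By (C), there is $\sigma\in GL_{n+1}(A)$ with first row $(a_0^{n!},b_1,\dots,b_n)$. Then
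\[
\sigma\,(g_0,g_1,\dots,g_n)^{T}=(0,h_1,\dots,h_n)^{T}
\]
for some $h_i\in A$. As $\sigma$ is invertible, $(h_1,\dots,h_n)=J$. Finally, $J\subseteq I$ and $\sqrt J=\sqrt I$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains Zeng's theorem. The complete intersection it produces is thicker than the one in his proof, where $I$ itself is used for odd $n$ and a double structure on $I$ for even $n$.
\end{remark}

We close with the application to curves. The deduction is Zeng's \cite[Corollaries 2.13 and 2.15]{Z}, where $A$ is smooth over $\mathbb C$. With Theorem \ref{main} it applies to singular algebras and in every characteristic. It uses two further results, which play no part in the proof above.

\begin{enumerate}
\item[(D)] (Suslin \cite{Su2}.) Over an affine algebra of dimension $d$ over an algebraically closed field, stably free modules of rank at least $d$ are free.
\item[(E)] (Boraty\'nski \cite{Bo}, Murthy \cite[Theorem 2.2]{Mu}.) Let $L\subset A$ be a local complete intersection of height $n$, and let $x_1,\dots,x_n\in L$ give a basis of $L/L^2$ over $A/L$. Then $(x_1,\dots,x_{n-1})+L^{(n-1)!}$ is the image of a projective module $P$ of rank $n$ with $(P)-(A^n)=-(A/L)$ in $K_0(A)$.
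\end{enumerate}

\begin{coro}\label{stablyfree}
Let $A$ be an affine algebra of dimension $n+1\ge4$ over an algebraically closed field. An ideal of height $n$ which is the image of a stably free module $P$ of rank $n$ is a set theoretic complete intersection.
\end{coro}

\begin{proof}
By (D), $P\oplus A\approx A^{n+1}$. Since $2n\ge(n+1)+2$, Theorem \ref{main} applies.
\end{proof}

\begin{coro}\label{curves}
Let $A$ be as in Corollary \ref{stablyfree}, and let $I$ be a local complete intersection of height $n$ with $I/I^2$ free over $A/I$. If $(A/I)$ is torsion in $K_0(A)$, then $I$ is a set theoretic complete intersection.
\end{coro}

\begin{proof}
Lift a basis of $I/I^2$ to $x_1,\dots,x_n\in I$, and for $k\ge1$ put $I_k=(x_1,\dots,x_{n-1})+I^k$. At each prime containing $I$, the $x_i$ form a regular sequence generating $I$, and $I_k$ is generated by $x_1,\dots,x_{n-1},x_n^k$. So $I_k$ is a local complete intersection, these $n$ elements give a basis of $I_k/I_k^2$, and multiplication by $x_n^k$ induces an isomorphism $A/I\approx I_k/I_{k+1}$. It follows that $(A/I_k)=k\,(A/I)$, which is zero for a suitable $k$. By (E), the ideal $(x_1,\dots,x_{n-1})+I_k^{(n-1)!}$ is then the image of a stably free module of rank $n$. It has the same radical as $I$, and Corollary \ref{stablyfree} finishes the proof.
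\end{proof}

\end{document}
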